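\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ri}{\mathcal{R}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cech}{\v{C}ech\xspace}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Small Topological Approximations\\From The Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rips complexes are too large to be built in full. Choudhary, Kerber and Raghvendra used the permutahedral lattice to obtain, for $n$ points in $\R^d$, a $6(d+1)$-approximation of the Rips filtration whose $k$-skeleton has $n2^{O(d\log k)}$ simplices per scale. We give a short, self-contained proof of this theorem. We overlay at most $d+2$ shifted cubical grids and let each input point span one simplex, formed by the cubes that contain it. The result is a $(d+2)$-approximation with fewer than $n2^{d+2}$ simplices in all dimensions together.

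The other results of that work have short proofs as well. A greedy cover gives an $O(\log n)$-approximation with at most $3n$ simplices per scale in every metric space, without dimension reduction. Points on orthogonal spheres give the $n^{\Omega(\log\log n)}$ lower bound for fine approximations of the \Cech filtration.
\end{abstract}

\section{Introduction}
\label{section:intro}

\subparagraph*{Motivation and previous work}
The persistent homology of the Rips filtration describes the shape of a finite metric space across all scales. For $n$ points, the $k$-skeleton of this filtration has on the order of $n^{k+1}$ simplices, so one looks for smaller filtrations with nearly the same persistent homology. Sheehy~\cite{sheehy} found $(1+\eps)$-approximations of size $n(1/\eps)^{O(\Delta k)}$ in doubling dimension $\Delta$. This bound loses its force once $\Delta$ is logarithmic in $n$.

Choudhary, Kerber and Raghvendra~\cite{ckr} showed that coarser approximations can be much smaller. Their main theorem gives the factor $6(d+1)$ in $\R^d$, with a $k$-skeleton that has size $n2^{O(d\log k)}$ on each scale and can be computed within the same bound. Using embedding theorems of Johnson--Lindenstrauss, Matou\v{s}ek and Bourgain, they deduced polylogarithmic approximations of polynomial size for all metric spaces. Their proof studies the tiling of $\R^d$ by permutahedra. It shows that the tiling is generic, that its nerve is a flag complex and that disjoint tiles are far apart, and it counts the faces of a tile.

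The same authors later replaced the permutahedra by one cubical grid per scale~\cite{ckr17,ckr21}, and improved the factor to $2d^{1/4}$ with total size $n2^{O(d\log k+d)}$. This is the simplest earlier proof that we know. It selects certain faces of the grid, subdivides them barycentrically, constructs maps between the face structures of consecutive grids, interleaves by means of acyclic carriers, and counts flags with Stirling numbers. For general metric spaces, McCabe~\cite{mccabe} recently proved that no constant factor is possible with linear size. He also reports on a cover-based $3$-approximation by Leit\~ao~\cite{leitao}, which comes without a size bound.

\subparagraph*{Our contributions}
Our main purpose is a simpler proof of the main theorem of~\cite{ckr}. It consists of Lemmas~\ref{lem:dowker}--\ref{lem:interleaving} and Theorems~\ref{thm:ratio}--\ref{thm:time}. From topology, it assumes only barycentric subdivision and the homotopy invariance of homology. The remaining parts of the paper are not needed for it.

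\textbf{Upper bound}:
For $n$ points in $\R^d$, we obtain an approximation factor that is $O(d^{3/4})$ and always less than $d+2$. Each complex has fewer than $n2^{d+2}$ simplices and is computed in time $n2^{O(d)}$. This implies the theorem of~\cite{ckr} for all $k$ at once.\footnote{In~\cite{ckr}, the constant $6(d+1)$ is derived from a weak $2(d+1)$-interleaving through a theorem of~\cite{ccggo}. That theorem triples an additive error, which on the logarithmic scale cubes the factor. We avoid this step and construct an interleaving on all scales directly.} Our factor is weaker than that of~\cite{ckr21}, while our bound on the number of simplices is smaller. For arbitrary metric spaces, a second choice of covers gives the factor $O(\log n)$ with at most $3n$ simplices per scale. This contains the approximation and size guarantees of all three dimension reduction theorems of~\cite{ckr}.

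\textbf{Lower bound}:
The second result of~\cite{ckr} is a set of $n$ points in dimension $d=\Theta(\log n)$ for which every $(1+\delta)$-approximation of the \Cech filtration has $n^{\Omega(\log\log n)}$ intervals if $\delta<\frac{1}{96(d+1)^{1+\eps}}$. We prove this in the larger range $\delta\le d^{-\eps}$.

\textbf{Methods}:
In a tiling, nearby points can fall into different tiles, so one has to understand how tiles meet. We use overlapping cubes instead. By the pigeonhole principle, every small set lies inside a single cube. We can therefore ignore every intersection of cubes that contains no input point. What remains of the nerve is a union of $n$ simplices, whose size is evident, and Dowker duality identifies its homology.

The ingredients are known, and our contribution is their combination. The diagonally shifted grids are those of Chan's nearest neighbor method~\cite{chan}, and similar covers are classical in dimension theory. Lemma~\ref{lem:dowker} is Dowker's theorem~\cite{dowker} in functorial form~\cite{cm,virk}; the proof that we include is the one by a Galois connection, as in~\cite{yoon}. Comparing Rips complexes with nerves of ever coarser covers is standard in coarse geometry~\cite{roe}. The square root in Lemma~\ref{lem:interleaving} is the scale balancing of~\cite{ckr17,ckr21}. Our greedy cover combines the ball growing of Awerbuch and Peleg~\cite{ap} with weight doubling, as used for instance in~\cite{welzl}. The lower bound replaces Lenz's orthogonal circles, whose \Cech complexes were studied by Edelsbrunner and Pach~\cite{ep}, by spheres. It counts cycles in a join of discrete sets, as McCabe~\cite{mccabe} does for graph metrics.

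\subparagraph*{Outline of the paper}
Section~\ref{section:backgnd} contains the topology that we need and Section~\ref{section:grids} the geometry. They are combined in Section~\ref{section:scheme}. Section~\ref{section:lower} proves the lower bound, and Section~\ref{section:concl} lists open questions.

\section{Topological background}
\label{section:backgnd}

\subparagraph*{Simplicial complexes}
Let $P$ be a metric space with $n\ge 2$ points. The \emph{Rips complex} $\ri_\alpha$ consists of the non-empty subsets of $P$ of diameter at most $\alpha$. (Using $2\alpha$, as in~\cite{ckr}, only renames the scales.) For $P\subset\R^d$, the \emph{\Cech complex} $\cech_\alpha$ consists of the non-empty subsets that fit into a closed ball of radius $\alpha$. We write $H$ for homology in any fixed degree over a fixed field.

\subparagraph*{Filtrations and approximations}
As in~\cite{ckr}, a \emph{filtration} is a family $(A_\alpha)_{\alpha>0}$ of complexes with compatible simplicial maps $A_\alpha\to A_{\alpha'}$ for $\alpha\le\alpha'$, which need not be inclusions. It is a \emph{$c$-approximation} of $(B_\alpha)$ if, in every degree, the two are \emph{$c$-interleaved}. This means that there are linear maps $H(A_\alpha)\to H(B_{c\alpha})$ and $H(B_\alpha)\to H(A_{c\alpha})$, for all $\alpha>0$, which form a commutative diagram with the maps induced by the two filtrations. For nested families of complexes, inclusions $B_{\alpha/c}\subseteq A_\alpha\subseteq B_{c\alpha}$ provide such maps.

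\subparagraph*{Covers and their nerves}
A \emph{cover} of $P$ is a finite family $\U$ of sets, each meeting $P$, whose union contains $P$. It defines two complexes:
\begin{align*}
K(\U)&:=\{\emptyset\ne\sigma\subseteq P \mid \sigma \text{ is contained in a member of }\U\},\\
N(\U)&:=\{\emptyset\ne\tau\subseteq \U \mid \text{the members of $\tau$ share a point of }P\}.
\end{align*}
We call $N(\U)$ the \emph{nerve}, and stress that the shared point has to belong to $P$. A \emph{refinement map} between covers is a map $\pi:\U\to\U'$ with $U\subseteq\pi(U)$ for all $U$. It yields an inclusion $K(\U)\subseteq K(\U')$ and a simplicial map $\pi:N(\U)\to N(\U')$.

\begin{lemma}[Dowker]
\label{lem:dowker}
There are isomorphisms $H(K(\U))\cong H(N(\U))$, one for each cover, under which every refinement map $\pi:N(\U)\to N(\U')$ corresponds to the inclusion $K(\U)\subseteq K(\U')$.
\end{lemma}
\begin{proof}
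For $\sigma\in K(\U)$ and $\tau\in N(\U)$, set
\[
a(\sigma):=\{U\in\U\mid\sigma\subseteq U\}\in N(\U),\qquad
b(\tau):=P\cap\bigcap_{U\in\tau}U\in K(\U).
\]
Both maps reverse inclusions, so they send chains of simplices to chains. Hence they are simplicial maps between the barycentric subdivisions, and we regard them as continuous maps between the two complexes. Recall that two maps into a complex are homotopic, along straight lines, if the two images of every point lie in a common simplex.

Let $x$ be a point of $K(\U)$, lying in the cell of the subdivision given by a chain $\sigma_0\subset\dots\subset\sigma_q$. Since $\sigma_i\subseteq b(a(\sigma_i))\subseteq b(a(\sigma_q))$, the simplex $b(a(\sigma_q))$ contains both $x$ and $b(a(x))$. So $b\circ a$ is homotopic to the identity. The same holds for $a\circ b$, because $\tau\subseteq a(b(\tau))$. Thus $a$ induces an isomorphism.

Let $a'$ be the corresponding map for $\U'$. The point $a(x)$ lies in the simplex $a(\sigma_0)$, and $\pi(a(\sigma_0))\subseteq a'(\sigma_0)$. So $a'(\sigma_0)$ contains both $\pi(a(x))$ and $a'(x)$, and $\pi\circ a$ is homotopic to the restriction of $a'$ to $K(\U)$.
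\end{proof}

\section{The shifted grids}
\label{section:grids}

Let $m$ be the odd number among $d+1$ and $d+2$. For $j\in\Z$ and a residue $i$ modulo $m$, cut every coordinate axis of $\R^d$ at the points of
\[2^j(i+m\Z)\]
into intervals that are closed on the left and open on the right. The products of these intervals form a partition $G_{j,i}$ of $\R^d$ into cubes of diameter $m\sqrt d\,2^j$. We call the cubes of the $m$ grids $G_{j,0},\dots,G_{j,m-1}$ the cubes of \emph{level} $j$. Every point lies in exactly $m$ of them.

\begin{lemma}
\label{lem:grids}
\emph{(a)} Every finite set of diameter at most $2^j$ lies in a cube of level $j$.\\
\emph{(b)} Every cube of $G_{j,2i}$ lies in a cube of $G_{j+1,i}$.
\end{lemma}
\begin{proof}
(a) Let $l_\nu$ and $u_\nu$ be the smallest and the largest $\nu$-th coordinate in the set. The grid $G_{j,i}$ splits the set only if one of the $d$ intervals $(l_\nu,u_\nu]$ meets $2^j(i+m\Z)$. Each interval contains at most one multiple of $2^j$, so it rules out at most one residue $i$. As $m>d$, some residue remains.

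(b) The cut points satisfy $2^{j+1}(i+m\Z)\subseteq 2^j(2i+m\Z)$.
\end{proof}

Since $m$ is odd, $i\mapsto 2i$ permutes the residues. Part (b) therefore assigns to every cube $U$ of level $j$ a \emph{parent} $\pi(U)\supseteq U$ of level $j+1$.

\section{Approximation scheme}
\label{section:scheme}

For a set $P$ of $n$ points in $\R^d$, let $\U_j$ consist of the cubes of level $j$ that meet $P$. Our approximation complex is
\[X_j:=N(\U_j).\]
In other words, each $p\in P$ contributes the simplex formed by the $m$ cubes that contain $p$, together with its faces. In the plane, for instance, $X_j$ is a union of $n$ triangles. Passing to parents is a refinement map, and it gives simplicial maps $\pi:X_j\to X_{j+1}$.

\subparagraph*{Interleaving}
We state the interleaving for arbitrary covers, since we will use it twice.

\begin{lemma}
\label{lem:interleaving}
Let $s>1$, $\rho\ge1$ and $c:=\sqrt{s\rho}$. Let $(\U_j)_{j\in\Z}$ be covers of $P$ with refinement maps $\U_j\to\U_{j+1}$, such that
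\[\ri_{s^j}\subseteq K(\U_j)\subseteq\ri_{\rho s^j}\qquad\text{for all }j.\]
Then the filtration that equals $N(\U_j)$ on the scales $cs^{j-1}\le\alpha<cs^j$ is a $c$-approximation of the Rips filtration.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dowker}, we may replace the nerves by the nested complexes $K(\U_j)$. On the stated scales we have $\alpha/c<s^j$ and $\rho s^j=c^2s^{j-1}\le c\alpha$. Hence $\ri_{\alpha/c}\subseteq K(\U_j)\subseteq\ri_{c\alpha}$.
\end{proof}

\begin{theorem}
\label{thm:ratio}
Let $c:=(2m\sqrt d)^{1/2}$. The filtration that equals $X_j$ on the scales $c2^{j-1}\le\alpha<c2^j$ is a $c$-approximation of the Rips filtration of $P$, and $c<d+2$. In particular, it is a $6(d+1)$-approximation.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:grids}(a) and the diameter of the cubes give $\ri_{2^j}\subseteq K(\U_j)\subseteq\ri_{m\sqrt d\,2^j}$. Apply Lemma~\ref{lem:interleaving} with $s=2$ and $\rho=m\sqrt d$. Since $2\sqrt d\le d+1$, we have $c^2\le(d+1)(d+2)$.
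\end{proof}

\subparagraph*{Complexity bounds}
Size and running time can be read off from the definition.

\begin{theorem}
\label{thm:size}
The complex $X_j$ has fewer than $n2^{d+2}$ simplices. At most $n(d+2)^{k+1}$ of them have dimension $k$ or lower.
\end{theorem}
\begin{proof}
It is a union of $n$ simplices with $m\le d+2$ vertices each.
\end{proof}

In the next statement, rounding and dictionary lookups have unit cost, as they do in the algorithm of~\cite{ckr}.

\begin{theorem}
\label{thm:time}
The complex $X_j$ and the map $X_j\to X_{j+1}$ can be computed in time $n2^{O(d)}$.
\end{theorem}
\begin{proof}
The cube of $G_{j,i}$ that contains $p$ is named by $i$ and the $d$ integers $\lfloor(2^{-j}p_\nu-i)/m\rfloor$. Computing these names on the levels $j$ and $j+1$ gives all vertices and their parents in time $O(nd^2)$. For each $p$, we then list the non-empty subsets of its $m$ cubes and discard repetitions.
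\end{proof}

This completes the proof of the main theorem of~\cite{ckr}. We remark that $\pi$ maps the simplex of $p$ in $X_j$ onto the simplex of $p$ in $X_{j+1}$. The whole filtration thus arises from $n$ disjoint simplices by identifying vertices. No simplex is ever added, whatever the spread of $P$.

\subparagraph*{Arbitrary metric spaces}
To remove the dependence on the dimension, we keep Lemma~\ref{lem:interleaving} and change the covers. A point in $\mu$ members of a cover contributes at most $2^\mu-1$ simplices to the nerve. This suggests doubling the weight of a point whenever it has to be used again.

\begin{lemma}
\label{lem:greedy}
Let $P$ be a metric space with $n$ points, and let $\rho:=2+2\log_{3/2}n$. For every $r>0$, there is a cover $\U$ by subsets of $P$ with $\ri_r\subseteq K(\U)\subseteq\ri_{\rho r}$ whose nerve has at most $3n$ simplices. It can be computed in polynomial time.
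\end{lemma}
\begin{proof}
Start with $W:=P$ and weights $w(p):=1$, and write $w(S)$ for the total weight of a set $S$. While $W\neq\emptyset$, pick $x\in W$ and let $B_t$ be the set of points of $W$ within distance $tr$ of $x$. Take the least integer $t\ge0$ with
\[w(B_{t+1})\le\tfrac32\,w(B_t).\]
Add $B_{t+1}$ to $\U$, remove $B_t$ from $W$, and double the weights in $B_{t+1}\setminus B_t$. There are at most $n$ rounds, because $x$ is removed.

A round removes the weight $w(B_t)$ from $W$ and adds at most half as much. So $w(W)\le n$ holds throughout, and the weights of the points at their removal sum to at most $2n$. A point removed with weight $w(p)$ lies in $1+\log_2w(p)$ members of $\U$. The nerve therefore has at most $\sum_p(2w(p)-1)\le3n$ simplices.

The minimality of $t$ gives $(3/2)^t\le w(B_t)\le n$, so $B_{t+1}$ has diameter at most $2(t+1)r\le\rho r$. Finally, let $\sigma\in\ri_r$, and consider the first round that removes a point of $\sigma$. At its start, $\sigma$ is contained in $W$ and meets $B_t$. Hence $\sigma\subseteq B_{t+1}$.
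\end{proof}

\begin{theorem}
\label{thm:metric}
The Rips filtration of any metric space with $n$ points has a $(2+2\log_{3/2}n)$-approximation with at most $3n$ simplices on each scale. Each complex, and the map to the next one, can be computed in deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $\U_j$ be the cover of Lemma~\ref{lem:greedy} for $r=\rho^j$. A member of $\U_j$ has diameter at most $\rho^{j+1}$, so it lies in a member of $\U_{j+1}$, which we find by trying all of them. This defines refinement maps, and Lemma~\ref{lem:interleaving} applies with $s=\rho$.
\end{proof}

\section{A lower bound from orthogonal spheres}
\label{section:lower}

We construct a \Cech complex with many cycles that consist of maximal simplices. Such a cycle cannot become a boundary as long as its simplices stay maximal.

\subparagraph*{Setup}
Fix $\eps\in(0,1)$, let $d$ be large, and set
\[k:=\lfloor\tfrac{\eps}{3}\log_2d\rfloor,\qquad \theta:=2^{-k},\qquad D:=\lfloor d/k\rfloor,\qquad M:=\theta^{-(D-1)}.\]
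Take a maximal subset of the unit ball of $\R^{D-1}$ with pairwise distances at least $\theta$. The balls of radius $\theta$ around its points cover the unit ball, so by volume it has at least $M$ points. Lifting $M$ of them to the upper hemisphere gives unit vectors in $\R^D$ with pairwise distances at least $\theta$. Place copies $P_1,\dots,P_k$ of this set in mutually orthogonal subspaces of $\R^d$, and let $P$ be their union. We have $n=kM$ and $d-2k\le\log_2M\le d$, so $d=\Theta(\log n)$.

\subparagraph*{Persistence of transversals}
A \emph{transversal} is a set $\{p_1,\dots,p_k\}$ with $p_i\in P_i$ for all $i$. Put $\alpha_0:=\sqrt{1-1/k}$.

\begin{lemma}
\label{lem:transversal}
If $\alpha_0^2\le\alpha^2<\alpha_0^2+\frac{\theta^2}{4k^2}$, then every transversal is a maximal simplex of $\cech_\alpha$.
\end{lemma}
\begin{proof}
The vectors $p_1,\dots,p_k$ are orthonormal, so they have distance $\alpha_0$ from their centroid and form a simplex. Let $q$ be a further point, say in $P_1$. Give mass $\frac1{2k}$ to each of $p_1$ and $q$, and mass $\frac1k$ to each other $p_i$. The center of mass $z$ satisfies
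\[\|z\|^2=\frac1k-\frac{\|p_1-q\|^2}{4k^2}\le\frac1k-\frac{\theta^2}{4k^2}.\]
The weighted mean of the squared distances from any $y\in\R^d$ to these $k+1$ unit vectors is $1-\|z\|^2+\|y-z\|^2>\alpha^2$. So no ball of radius $\alpha$ contains them all.
\end{proof}

\subparagraph*{The number of cycles}
Fix a point $o_i\in P_i$ for each $i$. For every choice of points $p_i\in P_i\setminus\{o_i\}$, the $2^k$ transversals within $\{o_1,p_1,\dots,o_k,p_k\}$ form the boundary complex of a cross-polytope, and hence a $(k-1)$-cycle. These $(M-1)^k$ cycles are linearly independent, because $\{p_1,\dots,p_k\}$ occurs in only one of them.

\begin{theorem}
\label{thm:lower}
For fixed $\eps\in(0,1)$, large $d$ and $0\le\delta\le d^{-\eps}$, every $(1+\delta)$-approximation of the \Cech filtration of $P$ has $2^{\Omega(d\log d)}=n^{\Omega(\log\log n)}$ intervals in its barcode.
\end{theorem}
\begin{proof}
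Let $\alpha:=(1+\delta)^2\alpha_0$. Since $\theta^2\ge d^{-2\eps/3}$, we have $\alpha^2-\alpha_0^2\le15\delta<\frac{\theta^2}{4k^2}$ for large $d$. By Lemma~\ref{lem:transversal}, our cycles are present in $\cech_{\alpha_0}$, and no non-zero combination of them is a boundary in $\cech_\alpha$. So the map $H_{k-1}(\cech_{\alpha_0})\to H_{k-1}(\cech_\alpha)$ has rank at least $(M-1)^k=2^{\Omega(d\log d)}$. It factors through the homology of the approximation at the scale $(1+\delta)\alpha_0$. At least that many intervals of the approximation therefore contain this scale.
\end{proof}

\section{Conclusion}
\label{section:concl}

The approximation theorem of~\cite{ckr} needs little from Euclidean space. It suffices to have covers by sets of bounded diameter in which every small set lies in some member and every point lies in few members. Shifted grids provide such covers by the pigeonhole principle, and ball growing provides them in every metric space.

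We leave two questions about Theorem~\ref{thm:metric} open. The examples of~\cite{mccabe} show that its factor cannot be made constant while the size stays linear, but we do not know whether $\log n$ is the right order. Also, the theorem bounds each scale separately. It would be interesting to choose the greedy covers consistently across scales, as the grids are, so that the total size becomes linear.

\end{document}
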